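\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{prop}{Proposition}[section]

\newcommand{\Pl}{\mathcal P}
\newcommand{\Ql}{\mathcal Q}
\newcommand{\Ga}{\Gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Amenability of fixed point planar algebras]{A short proof of amenability for fixed point planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an amenable group $G$ act on a bipartite graph planar algebra $\Pl$, and suppose that $\Pl^G$ is a subfactor planar algebra. A theorem of Brothier states that $\Pl^G$ is amenable. We prove this directly from the definition of amenability by the norm of the principal graph. The proof consists of a count of loops and one application of the fixed point property of $G$ in the $1$-box space of $\Pl$.
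\end{abstract}

\maketitle

\section*{Introduction and main result}

The standard invariant of an extremal finite index subfactor can be described as a $\lambda$-lattice \cite{Pop95} or as a subfactor planar algebra \cite{Jon99}. Following Popa \cite{Pop94}, a subfactor planar algebra $\Ql$ is called amenable when the norm of its principal graph $\Ga(\Ql)$ is equal to its modulus $\delta$.

Groups acting on graphs are a rich source of examples. Jones \cite{Jon00} and Burstein \cite{Bur10} attached a planar algebra $\Pl$ to a weighted bipartite graph $(\Ga,\mu)$. For suitable subgroups $G<\Aut(\Pl)$, the fixed points form a subfactor planar algebra $\Pl^G$. The purpose of this article is to give a short proof of the following result of Brothier \cite[Theorem A]{Bro16}.

\begin{letterthm}\label{theo:main}
Let $\Pl$ be the planar algebra of a weighted graph $(\Ga,\mu)$, and let $G<\Aut(\Pl)$ be a subgroup whose fixed points form a subfactor planar algebra $\Ql=\Pl^G$. Suppose that $G$ is amenable for some group topology in which the stabilizers of the vertices of $\Ga$ are open. Then $\Ql$ is amenable.

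In particular, this holds if $G$ is amenable as a discrete group or as a closed subgroup of $\Aut(\Pl)$.
\end{letterthm}

The graph may have multiple edges and the weight need not be constant. The group need not be unimodular, and it need not come from automorphisms of the graph.

Brothier's proof, of which an earlier version appears in \cite{Bro15}, builds a symmetric enveloping inclusion for $\Pl$ and identifies its fixed point algebras. It then turns positive definite functions on a Hecke pair into completely positive maps, and concludes with Popa's characterization of amenability by the symmetric enveloping inclusion \cite{Pop99}. As noted in \cite{Bro16}, the result also follows from independent work of Arano and Vaes \cite{AV16}. They describe fixed point planar algebras by C$^*$-tensor categories attached to totally disconnected groups, and study approximation properties through the tube algebra. Both constructions give further information, such as the crossed product description in \cite[Theorem B]{Bro16}, which we do not consider here.

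Our proof uses neither construction. Fix a number $\lambda>\Vert\Ga(\Ql)\Vert$. By counting invariant tensors, we show that the Green function of $\Ga$ converges at $\lambda$. It provides a central self-adjoint $1$-box $x$ whose right and left traces satisfy
$$\tau_r(\exp x)\leqslant\lambda\quad\text{and}\quad\tau_l(\exp(-x))\leqslant\lambda.$$
Such elements form a compact convex set, so one of them is fixed by $G$. For that element, sphericality and the inequality $\exp x+\exp(-x)\geqslant2$ give $\delta\leqslant\lambda$. Apart from definitions, the only input from subfactor theory is the pair of basic facts \eqref{equa:principal} below.

The ingredients have precedents. Recovering a dimension from the moments of a character is the classical case of the Kesten criterion for compact quantum groups, see \cite{Ban99}. The use of the Green function as a positive superharmonic function is standard \cite{Woe00}. Taking logarithms before averaging over an amenable group is a device used by Roblin \cite{Rob05}; see \cite{DS23} for a related result on random walks. Our last inequality is a form of the fact that spherical traces minimize the index, compare \cite{Hia88}. Finally, the norms of transition operators invariant under an amenable group were computed in terms of the modular function in \cite{SW90,SCW97}. Proposition \ref{prop:fixed} is the counterpart of those formulas in our setting. We prove it directly, with no need for the modular function or for a formula for $\mu$.

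\section{Preliminaries}

\subsection{Bipartite graph planar algebras}\label{sec:BGPA}

We recall the part of the definition in \cite{Jon00,Bur10} that we need, with the conventions of \cite{Bro16}. Let $\Ga$ be a connected locally finite bipartite graph with vertex set $V=V^+\sqcup V^-$ and adjacency matrix $A$. An oriented edge or path $a$ has a source $s(a)$, a target $t(a)$, and a reverse $\bar a$. A weight of modulus $\delta>0$ is a function on oriented edges of the form $\mu(a)=\mu_V(t(a))/\mu_V(s(a))$, with $\mu_V:V\to(0,\infty)$, such that
$$\sum_{s(a)=v}\mu(a)=\delta\quad\text{for all }v\in V.$$
Since $\mu(\bar a)=\mu(a)^{-1}$, we have $\delta^{-1}\leqslant\mu(a)\leqslant\delta$. Thus all degrees are at most $\delta^2$, and $A$ is bounded on $\ell^2(V)$. We write $\xi_v$ for the basis vector at a vertex $v$.

The von Neumann algebra $\Pl_n^\pm$ is generated by matrix units $e_{a,b}$, where $a,b$ are paths of length $n$ with a common source in $V^\pm$ and a common target. We label $e_{a,b}$ by the loop $a\bar b$. In particular $\Pl_0^\pm=\ell^\infty(V^\pm)$, with minimal projections $e_v$. We use the following tangles.

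\smallskip
\noindent\emph{Labelling a region.} Placing $e_v$ to the left of $x\in\Pl_n^+$ gives the component $e_vx$ of $x$ on the loops based at $v$. The algebra $\Pl_n^+$ is the $\ell^\infty$-direct sum of the finite dimensional C$^*$-algebras $e_v\Pl_n^+$, $v\in V^+$, and
\begin{equation}\label{equa:dim}
\dim e_v\Pl_n^+=\sum_{w\in V}A^n(v,w)^2=\Vert A^n\xi_v\Vert_2^2.
\end{equation}
Let $E\subset V^+\times V^-$ be the set of pairs of adjacent vertices. For $(v,w)\in E$, placing $e_v$ and $e_w$ on the two sides of a string gives $p_{v,w}=\sum_{a:v\to w}e_{a,a}$. These are the minimal central projections of $\Pl_1^+$, so the center of $\Pl_1^+$ is $\ell^\infty(E)$. If $x$ is a function on $E$ and $a$ is an edge from $V^+$ to $V^-$, we write $x(a)$ for $x(s(a),t(a))$.

\smallskip
\noindent\emph{Traces.} Closing the string of a $1$-box to the right or to the left gives maps $\tau_r:\Pl_1^+\to\Pl_0^+$ and $\tau_l:\Pl_1^+\to\Pl_0^-$. For $x\in\ell^\infty(E)$, $v\in V^+$ and $w\in V^-$, they are given by
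\begin{equation}\label{equa:traces}
\tau_r(x)(v)=\sum_{s(a)=v}\mu(a)x(a),\qquad
\tau_l(x)(w)=\sum_{t(a)=w}\mu(a)^{-1}x(a).
\end{equation}

\smallskip
\noindent\emph{Concatenation.} Place $m$ discs side by side, each with its $2n$ strings running straight up to the outer boundary, and with all distinguished intervals in the bottom region. This tangle is the iterated graded product of \cite{GJS10}. It defines a map
$$J:(\Pl_n^+)^{\otimes m}\longrightarrow\Pl_{nm}^+.$$
If the discs are labelled by loops $l_1,\dots,l_m$ based at $v$, then the state sum defining $J$ has exactly one term, a positive multiple of the loop $l_1\cdots l_m$. Distinct $m$-tuples give distinct loops. Hence $J$ maps $(e_v\Pl_n^+)^{\otimes m}$ injectively into $e_v\Pl_{nm}^+$.

\smallskip
An automorphism $g$ of $\Pl$ is a family of $*$-automorphisms of the algebras $\Pl_n^\pm$ that commutes with all tangles. It permutes the vertices by the rule $g(e_v)=e_{gv}$. It commutes with $\tau_r$, $\tau_l$ and $J$, and it satisfies
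\begin{equation}\label{equa:action}
g(e_vx)=e_{gv}\,g(x),\qquad g(p_{v,w})=p_{gv,gw}.
\end{equation}

\subsection{Amenability}

A topological group is amenable if each of its continuous affine actions on a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. The group $\Aut(\Pl)$ carries the topology of pointwise weak convergence. The stabilizer of a vertex $v$ is the open set $\{g: g(e_v)(v)\neq0\}$. So the last sentence of Theorem \ref{theo:main} is indeed a special case of the first part.

Let $\Ql$ be a subfactor planar algebra of modulus $\delta$. By definition, its box spaces are finite dimensional and $\Ql_0^\pm=\C$. It is also spherical, so the scalars $\tau_r(y)$ and $\tau_l(y)$ are equal for all $y\in\Ql_1^+$. Its principal graph $\Ga(\Ql)$ is a connected graph with a root $*$, and $\Vert\Ga(\Ql)\Vert$ denotes the operator norm of its adjacency matrix $B$. We use two standard facts \cite{JS97,Pop94}:
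\begin{equation}\label{equa:principal}
\dim\Ql_n^+=\Vert B^n\xi_*\Vert_2^2\qquad\text{and}\qquad\Vert\Ga(\Ql)\Vert\leqslant\delta.
\end{equation}
The first counts pairs of paths in the Bratteli diagram of $\Ql_0^+\subset\Ql_1^+\subset\cdots$. The second is the Schur test for the positive $\delta$-eigenvector of $B$ given by the trace. The planar algebra $\Ql$ is amenable if $\Vert\Ga(\Ql)\Vert=\delta$.

\section{Fixed point planar algebras}

Throughout this section, $G<\Aut(\Pl)$ is a subgroup for which $\Ql=\Pl^G$ is a subfactor planar algebra. We fix $o\in V^+$, write $G_o$ for its stabilizer in $G$, and put $\rho=\Vert\Ga(\Ql)\Vert$.

\subsection{Counting loops}

The first step does not require $G$ to be amenable.

\begin{prop}\label{prop:loops}
We have $\Vert A^n\xi_o\Vert_2\leqslant\rho^n$ for all $n\geqslant1$.
\end{prop}

\begin{proof}
By \eqref{equa:action}, the group $G_o$ acts by $*$-automorphisms on the finite dimensional C$^*$-algebra $W=e_o\Pl_n^+$. The closure $K$ of its image in $\mathrm{GL}(W)$ is therefore a compact group. The character $\chi$ of $K$ on $W$ is real, because $K$ preserves the self-adjoint part of $W$.

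Let $m\geqslant1$ and let $z\in W^{\otimes m}$ be $K$-invariant. Then $J(z)\in e_o\Pl_{nm}^+$ is $G_o$-invariant, and we may form
$$\tilde z=\sum_{gG_o\in G/G_o}g(J(z)).$$
The terms have equal norms and lie in the distinct summands $e_{go}\Pl_{nm}^+$, so $\tilde z\in\Pl_{nm}^+$. They are permuted by $G$, so $\tilde z\in\Ql_{nm}^+$. The linear map $z\mapsto\tilde z$ is injective, since $e_o\tilde z=J(z)$. Integrating against the Haar probability measure of $K$ and using \eqref{equa:principal}, we get
$$\int_K\chi(k)^m\,dk=\dim\,(W^{\otimes m})^K\leqslant\dim\Ql_{nm}^+\leqslant\rho^{2nm}.$$
Thus $\Vert\chi\Vert_{L^m(K)}\leqslant\rho^{2n}$ for all even $m$, and so $\Vert\chi\Vert_{L^\infty(K)}\leqslant\rho^{2n}$. As $\chi$ is continuous and the Haar measure has full support, it follows that $\dim W=\chi(1)\leqslant\rho^{2n}$. We conclude by \eqref{equa:dim}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

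From now on, inequalities between functions are understood pointwise.

\begin{prop}\label{prop:fixed}
Suppose that $G$ is amenable for a group topology with open vertex stabilizers. If $\lambda>0$ and $h:V\to(0,\infty)$ satisfy $Ah\leqslant\lambda h$, then $\delta\leqslant\lambda$.
\end{prop}

\begin{proof}
Give $\R^E$ the product topology. Let $X$ be the set of all $x\in\R^E$ such that
\begin{equation}\label{equa:X}
\sum_{s(a)=v}\mu(a)\exp(x(a))\leqslant\lambda,\qquad
\sum_{t(a)=w}\mu(a)^{-1}\exp(-x(a))\leqslant\lambda
\end{equation}
for all $v\in V^+$ and $w\in V^-$. This set is nonempty. Indeed, the number
$$x(a)=\log\frac{h(t(a))}{\mu(a)\,h(s(a))}$$
depends only on the endpoints of $a$, and for this choice the two sums are $(Ah)(v)/h(v)$ and $(Ah)(w)/h(w)$.

Each sum in \eqref{equa:X} is a finite sum of continuous convex functions of $x$, so $X$ is closed and convex. Keeping a single term of each sum shows that $\vert x(a)\vert\leqslant\log(\lambda\delta)$ for $x\in X$. Hence $X$ is compact and is contained in the center $\ell^\infty(E)$ of $\Pl_1^+$. By \eqref{equa:traces}, it consists exactly of the central self-adjoint elements $x\in\Pl_1^+$ such that
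$$\tau_r(\exp x)\leqslant\lambda\quad\text{and}\quad\tau_l(\exp(-x))\leqslant\lambda.$$
This description shows that $X$ is $G$-invariant. By \eqref{equa:action}, the action is given by $g(x)(v,w)=x(g^{-1}v,g^{-1}w)$. It is affine, and it is jointly continuous because $g\mapsto(g^{-1}v,g^{-1}w)$ is locally constant.

By amenability, $G$ fixes some $x\in X$. Then $\exp x$ and $\exp(-x)$ belong to $\Ql_1^+$, where the two traces are scalars and agree. Since $\exp x+\exp(-x)\geqslant2$, we obtain
\begin{align*}
2\delta=2\tau_r(1)&\leqslant\tau_r(\exp x)+\tau_r(\exp(-x))\\
&=\tau_r(\exp x)+\tau_l(\exp(-x))\leqslant2\lambda.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\lambda>\rho$. By Proposition \ref{prop:loops}, the series
$$h=\sum_{n\geqslant0}\lambda^{-n}A^n\xi_o$$
converges in $\ell^2(V)$. The function $h$ is strictly positive because $\Ga$ is connected, and $Ah=\lambda(h-\xi_o)\leqslant\lambda h$. Proposition \ref{prop:fixed} gives $\delta\leqslant\lambda$. Letting $\lambda$ decrease to $\rho$, we get $\delta\leqslant\rho$. By \eqref{equa:principal}, $\Vert\Ga(\Ql)\Vert=\delta$, that is, $\Ql$ is amenable.
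\end{proof}

The count of loops also determines the norm of the principal graph when $G$ is not amenable. In the next statement, the inequality $\Vert\Ga(\Ql)\Vert\leqslant\Vert A\Vert$ is already contained in the proof of \cite[Theorem 1.1]{Bro16}.

\begin{prop}
Whenever $\Ql=\Pl^G$ is a subfactor planar algebra, the graphs $\Ga(\Ql)$ and $\Ga$ have the same norm.
\end{prop}

\begin{proof}
Let $M$ be the adjacency matrix of a connected graph of bounded degree, and let $u$ be a vertex. By the spectral theorem, $r=\lim_n\Vert M^n\xi_u\Vert_2^{1/n}$ exists and is the least number such that the spectral measure of $\xi_u$ is carried by $[-r,r]$. Every vertex $v$ satisfies $\xi_v\leqslant M^k\xi_u$ for some $k$, so $r$ does not depend on $u$. Hence $r=\Vert M\Vert$.

Applied to $A$, this formula and Proposition \ref{prop:loops} give $\Vert A\Vert\leqslant\rho$. Conversely, $G$ is transitive on $V^+$ because $\Ql_0^+=\C$. So $y\mapsto e_oy$ is injective on $\Ql_n^+$ by \eqref{equa:action}. From \eqref{equa:dim} and \eqref{equa:principal} we get $\Vert B^n\xi_*\Vert_2\leqslant\Vert A^n\xi_o\Vert_2$ for all $n$, and therefore $\rho\leqslant\Vert A\Vert$.
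\end{proof}

\end{document}
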